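\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Mass shift, $n$-photon amplitudes and total pair yield in arbitrarily polarized electric pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Multiphoton pair production in a Gaussian electric pulse of any ellipticity is solved for large Keldysh parameter, with controlled errors and for every fixed photon number $n\geq2$. The $n$-photon amplitude is shown to contain a product of $n-1$ factors linear in the momentum, and it is found in closed form together with its first intensity correction. The resulting mass shift depends on the emission direction, the spin, the photon number and the pulse envelope. All four dependences enter at leading order and are absent from the root-mean-square effective energy. The number density integrated over the full momentum space is obtained through next-to-leading order. Its peaks remain above the thresholds even as the field tends to zero, and for circular polarization the leading-order yield has no $n$-photon peak when $n\geq6$.
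\end{abstract}

\maketitle

\textit{Introduction.}---An electric field can turn the vacuum of quantum electrodynamics into electron-positron pairs, on a scale set by $E_{\rm cr}=m^2/e$ \cite{Schwinger}. For a field of strength $E_0$ and frequency $\omega$, the Keldysh parameter $\gamma=m\omega/(eE_0)$ separates tunneling from multiphoton absorption. Semiclassical formulas connect the two regimes when the photon number $n$ is large \cite{Keldysh,Popov}.

The field moves the $n$-photon resonances. Kohlf\"urst, Gies and Alkofer described this by an effective mass \cite{KGA}. Li, Lu, Shen, Fu, Liu and Xie included momentum and polarization through the root-mean-square energy $\Omega_{\rm rms}$ and the condition $n\omega=2\Omega_{\rm rms}$ \cite{Li}. This estimate matched their numerical peaks at fixed momentum. It failed for the yield integrated over all momenta, whose analysis they left open. The effective mass and the cycle-averaged energy \cite{Mocken} are still the usual estimates \cite{Baksheev,Wang}. Numerical studies have meanwhile found spin effects \cite{Wollert}, level splittings \cite{Su}, and spectral nodes that do not move with the field strength \cite{LiNodes}. The nodes and the angular distributions have been described by formulas with fitted coefficients \cite{LiNodes,Kohlfurst}. Three questions remain. What is the true mass shift in a pulse? What is the amplitude at finite $n$? Where does the total yield peak?

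In this paper we answer them for large $\gamma$, starting from the Dirac equation. The main results are the amplitude (\ref{M}), the number density (\ref{N}), and the peak positions (\ref{peak}) and (\ref{Npeak}). To our knowledge they were not known for general $n$ and polarization. The phase accumulated through the mass shift is kept to all orders.

Several ingredients have antecedents. The second-order level shift is the sum of the optical Stark and Bloch-Siegert shifts \cite{Shirley}. Shirley also found the leading amplitude of an unbiased two-level system, which corresponds to linear polarization and zero longitudinal momentum. Djakov and Mityagin proved a leading-order product formula for the gaps of the two-term Hill equation \cite{DM}, which corresponds to scalar pairs and linear polarization. Our method combines standard averaging with Birkhoff's reduction of linear differential systems \cite{Birkhoff}.

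\textit{Arbitrarily polarized pulses.}---We set $\hbar=c=m=1$ and measure fields in units of $E_{\rm cr}$. As in Ref.~\cite{Li}, the field is a prescribed homogeneous background,
\begin{equation}
\mathbf E(t)=E_0\,g(T)\big(\cos(\omega t+\phi),\ \delta\sin(\omega t+\phi),\ 0\big),\qquad g=e^{-T^2/2},\quad T=t/\tau ,
\end{equation}
with $|\delta|\le1$. The kinetic momentum is $\mathbf p=\mathbf q+\int_{-\infty}^t\mathbf E\,dt'$, and $\Omega=\sqrt{1+q^2}$. We fix $n\geq2$ and some $\epsilon>0$, and consider
\begin{equation}
a\equiv E_0/\omega=1/\gamma\to0,\qquad a^{-\epsilon}\le\tau\le a^{-n}.
\end{equation}
All estimates are uniform in $\delta$, in $\phi$, and in $\omega$ on compact intervals. Expansions are truncated at a large order $L$. We call an error \emph{negligible} if the choice of $L$ makes it smaller than any prescribed power of $a$.

\textit{Two-level formalism.}---The Dirac Hamiltonian is $\alpha_xp_x+\alpha_yp_y+\mu\beta'$, where $\mu=\sqrt{1+q_z^2}$ and $\beta'=(\beta+\alpha_zq_z)/\mu$. The matrix $-i\alpha_x\alpha_y\beta'$ commutes with it and has eigenvalues $s=\pm1$, which label the spin. In each eigenspace
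\begin{equation}
H=p_x\sigma_x+p_y\sigma_y+s\mu\sigma_z .
\end{equation}
Let $f_s$ be the probability of a transition from the lower to the upper level. The final distribution computed by the Wigner formalism in Ref.~\cite{Li} is $f_++f_-$, and the number density is $N=\sum_s\int f_s\,d^3q/(2\pi)^3$.

Let $h$ be $H$ at $\mathbf p=\mathbf q$, and put $V=(\sigma_x+i\delta\sigma_y)/2$ and $\lambda=\frac12\sqrt{1-\delta^2}$. We work in an eigenbasis $|\pm\rangle$ of $h$, chosen smoothly in $\mathbf q$, so that $h={\rm diag}(\Omega,-\Omega)$. The identities ${\rm tr}(hV)=q_x+i\delta q_y$, $V^2=\lambda^2$ and $VV^\dagger=(1+\delta^2)/4+\delta\sigma_z/2$ give
\begin{gather}
V=\begin{pmatrix}v&u\\w&-v\end{pmatrix},\qquad v=\frac{q_x+i\delta q_y}{2\Omega},\qquad uw=\lambda^2-v^2,\nonumber\\
|u|^2=\frac{1+\delta^2}{4}-|v|^2+\frac{s\delta\mu}{2\Omega},\qquad |w|^2=|u|^2-\frac{s\delta\mu}{\Omega}.\label{uvw}
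\end{gather}
With $z=ie^{-i(\omega t+\phi)}$, repeated integration by parts of the field gives
\begin{equation}
H=h+\mathcal AzV+\bar{\mathcal A}z^{-1}V^\dagger+O(\tau^{-L}),\qquad \mathcal A=a\sum_{j=0}^L(i\omega\tau)^{-j}g^{(j)}(T).
\end{equation}
The remainder has a negligible effect. For $|t|\le\tau^2$ it changes the propagator by $O(\tau^{2-L})$. For $|t|>\tau^2$, with or without it, the instantaneous populations change by $O(\int\|\dot H\|dt)$, which is exponentially small.

We now remove the nonresonant terms. A term of order $j+k$ is a traceless matrix times
\[
a^j\tau^{-k}z^l\,g^{(k_1)}\cdots g^{(k_j)},\qquad k_1+\dots+k_j=k,\qquad l\in\{-j,-j+2,\dots,j\}.
\]
Sums of such terms are closed under commutators and time derivatives. For an anti-Hermitian $Y$ of a given order, the substitution $\psi=e^Y\psi'$ adds $[h,Y]-\omega z\partial_zY$ to $H$, plus higher orders. This operation multiplies the diagonal $z^l$ entries of $Y$ by $-l\omega$ and the off-diagonal ones by $\pm2\Omega-l\omega$. An entry of $H$ can be cancelled whenever its multiplier stays away from zero.

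Fix a small $d>0$ and call $|2\Omega-n\omega|<d$ the $n$th shell. On it, only the diagonal $z^0$ entries, the upper right $z^n$ entry and its conjugate cannot be cancelled. We call these resonant and take $Y$ to have none of them. Proceeding through order $L$ produces a unitary $U$, equal to $1$ at $t=\pm\infty$, which turns $H$ into
\begin{equation}
H'=\begin{pmatrix}\mathcal E&\mathcal Mz^n\\ \bar{\mathcal M}z^{-n}&-\mathcal E\end{pmatrix},\qquad
\begin{aligned}\mathcal E&=\Omega_*(ag)+O(a^2/\tau),\\ \mathcal M&=M(ag)+O(a^n/\tau).\end{aligned}\label{NF}
\end{equation}
The discarded part is $O((a+\tau^{-1})^{L+1})$ times an integrable function of $T$, so its effect is negligible. The functions $\Omega_*(A)$ and $M(A)$ belong to a wave of constant amplitude $A$, and $\Omega_*$ and $M/A^n$ are polynomials in $A^2$. Both $\mathcal E-\Omega$ and $\mathcal M$ are smooth in $\mathbf q$ and $\omega$ and decay rapidly in $T$. If instead $|2\Omega-l\omega|\ge d/2$ for all $l\le L$, every off-diagonal entry can be cancelled. Then $f_s$ is negligible, uniformly in $\mathbf q$, because $\Omega/|2\Omega-l\omega|$ is bounded.

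Up to a constant phase, the interaction-picture amplitudes of Eq.~(\ref{NF}) obey $i\dot c_+=\mathcal Me^{i\Phi}c_-$ and $i\dot c_-=\bar{\mathcal M}e^{-i\Phi}c_+$, where $\Phi=\int_0^t(2\mathcal E-n\omega)dt'$. Put $b(t)=-i\int_{-\infty}^t\mathcal Me^{i\Phi}dt'$. Integrating $\dot c_+=\dot b\,c_-$ by parts and using $|c_+|\le\int|\mathcal M|dt$ gives
\begin{equation}
|c_+(\infty)-b(\infty)|\le O(a^n\tau)\int|\mathcal M(t)|\,|b(\infty)-b(t)|\,dt .\label{Born}
\end{equation}
It remains to find $\Omega_*$ and $M$.

\textit{Effective energy.}---Set $X_0=1$ and $X_n=0$. Define matrices $X_1,\dots,X_{n-1}$, as power series in $A^2$, by
\begin{equation}
k\omega X_k+hX_k-X_kh_*=-V^\dagger X_{k-1}-A^2[V,X_{k+1}],\qquad h_*=h+A^2[V,X_1].\label{rec}
\end{equation}
They are determined order by order, since $X\mapsto k\omega X+[h,X]$ is invertible on the $n$th shell for $1\le k<n$. We claim that the effective energy is
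\begin{equation}
\Omega_*=\sqrt{-\det h_*}+O(A^{2n}).\label{det}
\end{equation}
At lowest order Eq.~(\ref{rec}) gives
\begin{equation}
X_1=-\begin{pmatrix}\bar v/\omega&\bar w/(\omega+2\Omega)\\ \bar u/(\omega-2\Omega)&-\bar v/\omega\end{pmatrix},\label{X1}
\end{equation}
so that $\Omega_*=\Omega+\kappa_sA^2+O(A^4)$ with
\begin{equation}
\kappa_s=\frac{|u|^2}{2\Omega-\omega}+\frac{|w|^2}{2\Omega+\omega}
=\frac{(1+\delta^2)\Omega^2-q_x^2-\delta^2q_y^2+s\delta\mu\omega}{\Omega(4\Omega^2-\omega^2)}.\label{kappa}
\end{equation}

To prove Eq.~(\ref{det}), write $\xi=Az$ and $\eta=A/z$, so that $H=h+\xi V+\eta V^\dagger$ and $A^2=\xi\eta$. We compute with power series in $\xi$ and $\eta$ modulo $\eta^n$. For $B=\sum_{k<n}\eta^kX_k$, Eq.~(\ref{rec}) states that
\begin{equation}
(H-\omega z\partial_z)B=B\,(h_*+\xi V).
\end{equation}
Thus $B$ eliminates photon emission, and its only other effect is to replace $h$ by $h_*$.

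Let $\pm\tilde\Omega$ be the eigenvalues of the traceless matrix $h_*$. Diagonalize it by a matrix $D=1+O(A^2)$ with unit diagonal, and let $V_*=D^{-1}VD$ have entries $v_*,u_*,w_*$. A further series $W=1+\xi W_1+\xi^2W_2+\cdots$ cancels the nonresonant terms as before. It leaves the Hamiltonian $\tilde H={\rm diag}(\tilde\Omega,-\tilde\Omega)+\tilde M\xi^n|+\rangle\langle-|$.

The matrix $C=U^{-1}BDW$ relates the two reductions, $(H'-\omega z\partial_z)C=C\tilde H$. Products of resonant terms are resonant. The nonresonant part of $C$ of lowest degree is therefore annihilated by $[h,\cdot\,]-\omega z\partial_z$, and so it vanishes. Hence $C={\rm diag}(C_+,C_-)+C_0\xi^n|+\rangle\langle-|$, with coefficients that are series in $A^2$. Comparing entries gives, up to $O(A^{2n})$,
\begin{equation}
\Omega_*=\tilde\Omega,\qquad C_-M/A^n+(2\Omega_*-n\omega)C_0=C_+\tilde M .\label{match}
\end{equation}
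The first relation is Eq.~(\ref{det}).

\textit{Multiphoton amplitude.}---On the shifted resonance $2\Omega_*(A)=n\omega$ the amplitude is
\begin{equation}
M=A^nP_n(\mathbf q)\big[u+A^2u_2+O(A^4)\big]+O(A^{3n}),\label{M}
\end{equation}
where
\begin{align}
P_n&=\frac{1}{[(n-1)!]^2}\prod_{k=1}^{n-1}\frac{(k-\frac n2)\,\omega\sqrt{1-\delta^2}-q_x-i\delta q_y}{\omega^2},\label{P}\\
u_2&=\frac{u}{\omega^2}\left[\frac{|u|^2}{(n-1)^2}-\frac{|w|^2}{(n+1)^2}-\frac{4|v|^2}{n}\right]+\frac{4v^2\bar w}{n(n+1)\omega^2}.\label{u2}
\end{align}

To derive this, we evaluate $\tilde M$ at $2\tilde\Omega=n\omega$, which costs $O(A^{2n})$ by Eq.~(\ref{match}). With $A^2$ held fixed, the second column $\psi=\sum_k\xi^k\psi_k$ of $W$ satisfies $\psi_0=|-\rangle$ and
\begin{equation}
\big[{\rm diag}(n\omega,0)+\xi V_*-\omega\xi\partial_\xi\big]\psi=\tilde M\xi^n|+\rangle+O(\xi^{n+1}).\label{col}
\end{equation}
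Solving order by order gives
\[
\tilde M=\langle+|V_*G_{n-1}V_*\cdots G_1V_*|-\rangle,\qquad G_k=\frac1\omega\,{\rm diag}\Big(\frac1{k-n},\frac1k\Big).
\]
Now $e^{-\lambda\xi/\omega}\psi$ satisfies Eq.~(\ref{col}) with $V_*$ replaced by $K=V_*-\lambda$ and with the same $\tilde M$. Since $V_*$ has eigenvalues $\pm\lambda$, the matrix $K$ has rank one, and $KG_kK={\rm tr}(G_kK)K$. The matrix product collapses to
\begin{equation}
\tilde M=u_*\prod_{k=1}^{n-1}{\rm tr}(G_kK)=u_*\prod_{k=1}^{n-1}\frac{(2k-n)\lambda-nv_*}{\omega k(n-k)} .
\end{equation}
Moreover ${\rm tr}([V,X_1]V)=0$, so $n\omega v_*={\rm tr}(h_*V)={\rm tr}(hV)=q_x+i\delta q_y$ does not depend on $A$. Therefore $\tilde M=u_*P_n$, and Eq.~(\ref{match}) gives $M=A^nP_nu_*C_+/C_-+O(A^{3n})$.

We need the last two factors through order $A^2$. From $D_{+-}=-A^2[V,X_1]_{+-}/(2\Omega)$ and Eq.~(\ref{X1}),
\[
u_*=u+2vD_{+-}=u-\frac{4A^2v}{n\omega^2}\Big(u\bar v-\frac{v\bar w}{n+1}\Big).
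\]
The two diagonal $z^0$ entries of $U$ agree through order $A^2$, because the square of a traceless $2\times2$ matrix is a multiple of the identity. Those of $BDW$ are $1+A^2(X_1W_1)_{\pm\pm}$. At lowest order $\omega W_1-[h,W_1]=V$, that is, $W_1=-X_1^\dagger$. It follows that
\[
\frac{C_+}{C_-}=1+\frac{A^2}{\omega^2}\left[\frac{|u|^2}{(n-1)^2}-\frac{|w|^2}{(n+1)^2}\right].
\]
Multiplying the two expressions gives Eq.~(\ref{u2}). As a check, for $\delta=q_x=0$ and $n=2j+1$ the leading term is $|M|=(A/2)^n/[(2\omega)^{2j}(j!)^2]$, which is Shirley's result \cite{Shirley}.

\textit{Momentum distribution.}---Put $x=(n\omega-2\Omega)\tau$ and $y_s=2\kappa_sa^2\tau$. On the $n$th shell,
\begin{gather}
f_s=a^{2n}\tau^2\Big[|uP_n|^2F_n(x,y_s)^2+O(a^2+\tau^{-1}+a^4\tau+a^{2n}\tau^2)\Big],\label{f}\\
F_n(x,y)=\int dT\,g^n\cos\Big(xT-y\int_0^Tg^2\,dT'\Big).\nonumber
\end{gather}
Integrals of this type are familiar from ponderomotive line broadening \cite{NF}.

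Indeed, Eq.~(\ref{NF}) gives $\Phi=-xT+y_s\int_0^Tg^2dT'+O(a^2+a^4\tau)$. Hence $ib(\infty)=a^n\tau[M_0F_n+O(a^2+\tau^{-1}+a^4\tau)]$, where $M_0$ is the leading coefficient of $M$. By Eq.~(\ref{M}) and smoothness, $M_0-uP_n=O(|x|/\tau)$. One integration by parts gives $xF_n=O(1+|y_s|)$, so replacing $M_0$ by $uP_n$ costs $O(\tau^{-1}+a^2)$. Equation (\ref{Born}) supplies the last error term.

\textit{Number density.}---Let $\omega$ lie in a compact part of the window $2/n<\omega<2/(n-1)$, where $n$ is the lowest open channel. Then
\begin{equation}
N=\sqrt\pi\,\tau a^{2n}\left[\frac{R_n}{\sqrt n}+a^2\,\frac{S_n+R_{n+1}}{\sqrt{n+1}}+O(a^4+\tau^{-2}+a^{2n}\tau^2)\right],\label{N}
\end{equation}
with
\begin{align}
R_k&=\frac1{8\pi^2}\sum_s\oint do\;q\Omega|uP_k|^2,\nonumber\\
S_k&=\frac1{8\pi^2}\sum_s\oint do\,\Big[2q\Omega|P_k|^2{\rm Re}(\bar uu_2)-\partial_\Omega\big(q\Omega\kappa_s|uP_k|^2\big)\Big].\label{RS}
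\end{align}
The integrals run over the direction of $\mathbf q$ at $\Omega=k\omega/2$, and $\partial_\Omega$ acts at fixed direction and $\omega$. Odd powers of $s\mu$ cancel in the spin sum. By Eq.~(\ref{uvw}) the integrands are then polynomials in the direction, so the integrals are elementary.

The derivation has three steps. First we dispose of large momenta. In the instantaneous eigenbasis, the coupling and its time derivative are $O(1/\Omega)$ times an integrable function of $T$, and the level spacing is $2\Omega+O(a)$. One integration by parts gives $f_s=O(\tau^2\Omega^{-4})$. Away from the shells $k\le L$, $f_s$ is also uniformly negligible. Applying the two bounds to the factors of $f_s^{7/8}f_s^{1/8}$ shows that this region contributes negligibly to $N$. For small $d$ only the shells $n\le k\le L$ remain, and none contains $\mathbf q=0$.

Second, consider the $k$th shell, with a smooth cutoff $0\le\vartheta\le1$ that equals $1$ for $|2\Omega-k\omega|\le d/2$. We have
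\[
\int d^3q\,\vartheta\,|b(\infty)|^2=\iint dt\,dt'\,J,\qquad J=\int d^3q\,\vartheta\,\mathcal M(t)\bar{\mathcal M}(t')e^{ir\Delta},
\]
where $r=t-t'$ and $\Delta$ is the mean of $2\mathcal E-k\omega$ between $t'$ and $t$. Since $\partial_\Omega\Delta=2+O(a^2)$, we may use $\Delta$ as the radial variable and write $J=\int d\Delta\,e^{ir\Delta}\rho(T,T',\Delta)$. The function $\rho$ is smooth and compactly supported in $\Delta$. It and its derivatives are $O(a^{2k})$ and decay rapidly in $|T|+|T'|$. Two integrations by parts in $\Delta$ give $\iint|J|\,dt\,dt'=O(a^{2k}\tau)$. This also bounds $\int d^3q\,\vartheta|b(\infty)-b(t)|^2$ for every $t$. By Eq.~(\ref{Born}) and Minkowski's inequality, replacing $c_+$ by $b$ changes $N$ by $O(a^{4k}\tau^3)$.

Third, expand $\rho$ to first order in $r/\tau$ at fixed $(T+T')/2$. After four integrations by parts in $\Delta$, the Taylor remainder contributes $O(a^{2k}/\tau)$. Fourier inversion of the other terms gives
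\[
2\pi\tau\int dT\,\Big[\rho+\frac{i}{2\tau}\,\partial_\Delta(\partial_T-\partial_{T'})\rho\Big]_{T'=T,\ \Delta=0}.
\]
Every term of first order in $1/\tau$, including those inside $\mathcal E$ and $\mathcal M$, is $g'$ times a function of $g$. It is odd in $T$ and integrates to zero. Thus
\begin{gather}
N=\sum_{k=n}^L\int dt\,\Gamma_k(ag)+O\big(a^{2n}\tau^{-1}+a^{4n}\tau^3\big),\label{golden}\\
\Gamma_k(A)=\sum_s\int\frac{d^3q}{(2\pi)^2}\,|M|^2\,\delta_{\rm D}(2\Omega_*-k\omega),\nonumber
\end{gather}
where $\delta_{\rm D}$ is the delta function. Only the resonant value of $M$ enters, so Eqs.~(\ref{kappa}) and (\ref{M}) give $\Gamma_k=A^{2k}[R_k+A^2S_k+O(A^4)]$. With $\int g^{2k}dT=\sqrt{\pi/k}$, Eq.~(\ref{N}) follows.

\textit{Results and discussions.}---We begin with the peak at fixed momentum, the main quantity of Ref.~\cite{Li}. Let $x=y\chi_n(y)$ denote a position of the highest maximum of $F_n^2$. Take $n\ge3$ and $uP_n\neq0$, and hold $E_0^2\tau$ fixed. The error in Eq.~(\ref{f}) then tends to zero uniformly, so $f_s(\omega)$ peaks at
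\begin{equation}
\frac{n\omega}{2}=\Omega+\chi_n(y_s)\,\frac{n^2}{n^2-1}\,\frac{a^2}{4\Omega}\left[1+\delta^2-\frac{q_x^2+\delta^2q_y^2}{\Omega^2}+\frac{2s\delta\mu}{n\Omega}\right]+o(a^2).\label{peak}
\end{equation}
For comparison, $\Omega_{\rm rms}=\Omega+a^2(1+\delta^2)/(4\Omega)+O(a^4)$. The cycle-averaged energy adds the direction-dependent term, but neither the spin term nor the two prefactors.

The envelope factor has the limits
\begin{equation}
\chi_n(0)=\sqrt{n/(n+2)},\qquad \chi_n(\infty)=1 .
\end{equation}
For small $y$, linearizing $\partial_xF_n=0$ and using $Tg^n=-(g^n)'/n$ gives $x\int g^ndT=y\int g^{n+2}dT$. For large $y$, the cubic stationary point at $T=0$ makes $F_n(y,y)$ of order $y^{-1/3}$. If $x/y$ stays away from $1$, the phase is nonstationary near $T=0$. Elsewhere its second derivative is $2yTg^2$, and van der Corput's lemma on unit intervals gives $F_n=O(y^{-1/2})$. The envelope thus matters unless $a^2\tau\gg1$, even when the pulse has many cycles.

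The corrections can partly cancel. In the example $n=5$, $\delta=1$, $\mathbf q=(0.5,0,0)$ of Ref.~\cite{Li}, the dominant line is $s=+1$. Its shift is $1.12\chi_5$ times the rms estimate, and $\chi_5(0)=0.85$. This is consistent with the agreement reported there. For $\delta=0$ and $\mathbf q=(1,0,0)$ the ratio is only $0.52\chi_5$.

Next, Eq.~(\ref{P}) places nodes of the $n$-photon shell at
\begin{equation}
q_x=(k-n/2)\,\omega\sqrt{1-\delta^2},\qquad \delta\,q_y=0,\qquad k=1,\dots,n-1 .
\end{equation}
There the resonant amplitude falls from $O(A^n)$ to $O(A^{3n})$. For $\delta=0$ these are the field-independent nodes with spacing $\omega$ seen in Ref.~\cite{LiNodes}. They are analogous to the level crossings of biased Rabi models \cite{Batchelor}. The nodes approach each other as $|\delta|$ grows and merge at $|\delta|=1$. The leading angular distribution of the rate is then $\sin^{2n-2}\theta\,[1-q^2\sin^2\theta/(2\Omega^2)]$, with $\theta$ measured from the $z$ axis. This fixes the ratio of the two coefficients in the model of Ref.~\cite{Kohlfurst}.

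We turn to the total yield. For $\delta=0$, use $d^3q=2\pi\Omega\,d\Omega\,dq_x$ in Eq.~(\ref{golden}) and put $\nu=q_x/\Omega$. Then $v=\nu/2$ and $|u|^2=|w|^2=uw=(1-\nu^2)/4$. At fixed $q_x$, the coefficient of $A^2/\omega^2$ in the relative correction is
\[
\left[\frac{2n(1-\nu^2)}{(n^2-1)^2}-\frac{2\nu^2}{n+1}\right]-\left[\frac{4\nu^2}{n^2-1}-\frac{2(1-\nu^2)}{(n^2-1)^2}\right]=\frac{2(1-n^2\nu^2)}{(n-1)(n^2-1)} .
\]
The first bracket comes from $u_2$ and the second from $\partial_\Omega(\Omega\kappa_s|u|^2)$. With $\zeta=2q_x/\omega$ we obtain, up to relative order $A^4$,
\begin{align}
\Gamma_n={}&\frac{\omega^4(A/\omega)^{2n}}{4^{n+1}\pi n[(n-1)!]^4}\int_0^{\zeta_*}d\zeta\,(n^2-\zeta^2)\prod_{k=1}^{n-1}(\zeta+n-2k)^2\nonumber\\
&\times\left[1+\frac{2A^2(1-\zeta^2)}{(n-1)(n^2-1)\omega^2}\right],\qquad
\zeta_*^2=n^2-\frac4{\omega^2}-\frac{8A^2}{(n^2-1)\omega^4}.\label{lin}
\end{align}
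The endpoint is the resonance at $q_y=q_z=0$. For $|\delta|=1$, Eq.~(\ref{RS}) gives
\begin{equation}
R_n=\frac{(2n-2)!!}{2\pi(2n-1)!!\,[(n-1)!]^4}\,\frac{\Omega q^{2n-1}}{\omega^{4n-4}}\left[1-\frac{n}{2n+1}\frac{q^2}{\Omega^2}\right]_{\Omega=n\omega/2}.\label{circ}
\end{equation}

For any $\delta$, define $N_0=\omega^{-2n}R_n/\sqrt n$ and $N_1=\omega^{-2n-2}(S_n+R_{n+1})/\sqrt{n+1}$. Let $\omega_0$ be a nondegenerate maximum of $N_0$ inside the window. At fixed $E_0$ and $\tau$, the highest point of $N$ near $\omega_0$ lies at
\begin{equation}
\omega=\omega_0-E_0^2\,\frac{N_1'(\omega_0)}{N_0''(\omega_0)}+O(a^4+\tau^{-1}+a^n\tau).\label{Npeak}
\end{equation}
To see this, note that the sum in Eq.~(\ref{golden}), divided by $\tau E_0^{2n}$, is smooth in $\omega$ and $E_0^2$. The implicit function theorem locates its maximum. A uniform error moves a nondegenerate maximum by at most the order of its square root. The $E_0^2$ term exceeds the error when $a^{-2}\ll\tau\ll a^{2-n}$.

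The frequency $\omega_0$ lies above the threshold $2/n$ and does not depend on the field. It is set by competition between the opening phase space and the inverse powers of $\omega$ in the amplitude. No mass shift that vanishes with $E_0$ can reproduce it, which explains the difficulty met in Ref.~\cite{Li}.

For explicit values put $Z=n^2-4/\omega^2$, so that the window is $0<Z<2n-1$. For $n=5$ and $\delta=0$,
\[
N_0\propto(25-Z)^8\int_0^{\sqrt Z}(25-\zeta^2)(\zeta^2-1)^2(\zeta^2-9)^2\,d\zeta .
\]
Its first maximum is at $Z\simeq0.4933$. Inserting Eq.~(\ref{lin}) for five and six photons into Eq.~(\ref{Npeak}) gives
\begin{equation}
5\omega/2\simeq1.0100+1.45\,E_0^2 .
\end{equation}
The rms estimate at $q=0$ is $1+1.56E_0^2$. At $E_0=0.1$ the field-independent offset is comparable to the mass shift itself.

For circular polarization, Eq.~(\ref{circ}) gives $N_0\propto Z^{n-1/2}(n^2-Z)^{2n-2}(2n^2+n-Z)$. Its logarithmic derivative decreases strictly across the window, from $+\infty$ to
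\[
\frac12-\frac2{n-1}-\frac1{2n^2-n+1}.
\]
This value is negative for $2\le n\le5$ and positive for $n\ge6$. Hence $N_0$ has exactly one maximum in the window for $n\le5$ and none for $n\ge6$. For $n=5$ the maximum solves $9Z^2-550Z+4125=0$, which gives $5\omega_0/2\simeq1.24$. Read as an effective mass, this would be a $24\%$ shift at zero intensity.

The thresholds between the windows can be treated as well. Let $n\ge3$, and hold $x_0=(n\omega-2)\tau$ and $a^2\tau$ fixed. One integration by parts in $b$, together with Eq.~(\ref{Born}), bounds $f_s$ on the $n$th shell by $O(a^{2n}\tau^2)(1+|x|)^{-2}$, up to a negligible term. Higher shells contribute $O(a^{2n+2}\tau)$ to $N$. With $\sigma=2(\Omega-1)\tau$, dominated convergence in Eq.~(\ref{f}) gives
\begin{equation}
N=\frac{a^{2n}\sqrt\tau}{4\pi^2}\left[\sum_s|uP_n|^2\int_0^\infty d\sigma\,\sqrt\sigma\,F_n(x_0-\sigma,y_s)^2+o(1)\right]_{\mathbf q=0}.
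\end{equation}
The main term is nonzero only for odd $n$ and $|\delta|<1$. It grows like $\sqrt{x_0}$, so the mass shift displaces a rising edge. At fixed transverse momentum the weight is $1/\sqrt\sigma$ instead, and the profile decays on both sides. This is why the odd-$n$ peaks of the one-dimensional yields in Refs.~\cite{KGA,Li} follow the mass shift.

In summary, we have derived the $n$-photon amplitude, the mass shift and the fully integrated number density for an arbitrarily polarized Gaussian pulse. Equation (\ref{peak}) corrects the effective-energy law of Ref.~\cite{Li} at leading order in the intensity. Equations (\ref{N}) and (\ref{Npeak}) solve the problem of the total yield for large $\gamma$. The results are asymptotic at fixed $n$. They do not cover $\gamma\lesssim1$ or pulses long enough to saturate the resonance, and we have not tested their accuracy at finite $\gamma$ numerically.

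\end{document}
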